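\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Spl}{\mathit{Spl}}
\newcommand{\Con}{\mathit{Con}}
\newcommand{\Cmp}{\mathit{Cmp}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Grid}{\mathit{Grid}}
\newcommand{\Sub}{\mathit{Sub}}
\newcommand{\Sec}{\mathit{Sec}}
\newcommand{\Mul}{\mathit{Mul}}

\begin{document}

\title{Arithmetic in the Lattices of Effectively Open Sets\\ of Euclidean Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kudinov and Selivanov that, for every $n\geq1$, the first order theory of the lattice of effectively open subsets of $\mathbb{R}^n$ is $m$-equivalent to first order arithmetic. One translation of sentences serves all dimensions. The proof rests on compactness and a one-step diagonal argument, and does not use the Harrington--Nies theorem on the lattice of c.e.\ sets.

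\medskip\noindent
\emph{Keywords:} effectively open set, lattice, first order theory, true arithmetic, $m$-reducibility.
\end{abstract}

\section{Introduction}

Once the first order theory $FO(\mathbb{A})$ of a structure $\mathbb{A}$ is known to be undecidable, one may ask for its $m$-degree. For structures built from computably enumerable (c.e.) objects, the expected answer is the degree of first order arithmetic $FO(\mathbb{N})$, where $\mathbb{N}=(\omega;+,\times)$. L.~Harrington and A.~Nies \cite{hn98} confirmed this for the lattice $\mathcal{E}$ of c.e.\ sets, and A.~Nies \cite{ni00} for the lattice of $\Pi^0_1$-classes in the Cantor space.

For the lattice of all open subsets of $\mathbb{R}^n$, the answer depends on the dimension. A.~Grzegorczyk \cite{gr51} interpreted arithmetic in it for $n\geq2$ by counting with connected components, whereas M.~Rabin \cite{ra69} proved its theory decidable for $n=1$. O.~Kudinov and V.~Selivanov \cite[Theorem~4.4]{ks17} discovered that this dependence disappears for the lattice $\Sigma^0_1(\mathbb{R}^n)$ of effectively open sets: its theory is $m$-equivalent to $FO(\mathbb{N})$ for every $n\geq1$.

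Their proof, the only earlier one we know, has three parts. First, finiteness, boundedness and connectedness are defined in the lattice, with the help of a limitwise monotone function that dominates all computable functions. For $n\geq2$, Grzegorczyk's interpretation is then made effective; it needs his lemma on enclosing two finite sets in disjoint connected open sets. For $n=1$, a separate argument interprets $\mathcal{E}$ and appeals to the Harrington--Nies theorem.

The proof given here needs no dominating function, no case distinction on $n$, and no result of \cite{gr51} or \cite{hn98}. It has two ideas. The first is that boundedness need not be defined: a sentence can ask that something hold for all configurations inside some non-empty open set, and only bounded configurations then affect its truth. The second is to code a number $d$ by an infinite sequence of cells with $d$ components in each cell. The relation $ab\leq c$ between such codes is expressed by one formula, whose correctness comes from the pigeonhole principle and a diagonalization. The same formula rejects the codes of unbounded size.

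Several ingredients are borrowed. From \cite{ks17} we take the upper bound, the chain description of components, the test of connectedness by compact connected subsets, the recognition of infinitely many components by a missing complement, and the plan of showing that lying in one component is both c.e.\ and co-c.e. We prove all of these in the form needed. Our mixes are a computability-theoretic analogue of the asymptotic mixes with which M.~Boja\'nczyk, P.~Parys and S.~Toru\'nczyk \cite{bpt16} compare dimensions of vector sequences. Shrinking the set of cells at each quantifier follows the pattern of the Boolean-valued interpretations of Y.~Gurevich and S.~Shelah \cite{gs84}. The definition of addition in Lemma~\ref{arith} is due to J.~Robinson \cite{ro49}.

Section~\ref{prelim} fixes notation, Section~\ref{comp} deals with components, and Section~\ref{theory} proves the theorem. Section~\ref{concl} contains some closing remarks.

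\section{Preliminaries}\label{prelim}

Fix $n\geq1$. We write $\overline{A}$ for the complement and $\Cl(A)$ for the closure of $A\subseteq\mathbb{R}^n$. A \emph{ball} is a non-empty open ball with rational center and radius, and a \emph{component} is a connected component. A set is \emph{effectively open} if it is the union of a c.e.\ set of balls, and \emph{effectively closed} if its complement is effectively open. Let $L:=\Sigma^0_1(\mathbb{R}^n)$ be the lattice of effectively open sets. A family of elements of $L$ is \emph{computable} if indices for its members can be computed. We write $\varphi_e$ for the $e$-th partial computable function.

We use the following standard facts. Inclusions between Boolean combinations of finitely many balls and their closures are decidable, for instance because the theory of the real field is \cite{ta51}. Hence, for $U,V\in L$ and a ball $B$, the sets $U\cup V$, $U\cap V$ and $U\setminus\Cl(B)$ are uniformly effectively open, and the relation $U\cap V\neq\emptyset$ is c.e.\ in the indices. By compactness, so is the relation $\Cl(B)\subseteq U$.

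The component of a rational point $p$ in $U\in L$ is effectively open, uniformly in $p$. Indeed, it is the union of the balls that can be reached from $p$ by a finite chain of overlapping balls from the enumeration of $U$.

An inclusion between Boolean combinations of elements of $L$ is a conjunction of conditions $U_1\cap\dots\cap U_r\subseteq V_1\cup\dots\cup V_s$, so it is expressible in $(L;\subseteq)$. We may therefore use a variable $K$ for effectively closed sets. All other capital variables in our formulas range over $L$.

It is convenient to replace $\mathbb{N}$ by the structure $\mathbb{M}$ with universe $\{2,3,\dots\}$ and the single ternary relation $xy\leq z$. Formulas for $\mathbb{M}$ are built from this relation by $\neg,\wedge,\exists$, without equality.

\begin{lem}\label{arith}
$FO(\mathbb{N})\leq_m FO(\mathbb{M})$.
\end{lem}

\begin{proof}
In $\mathbb{M}$ we have $x\leq y$ iff $\forall u,z\,(yu\leq z\to xu\leq z)$. The order defines equality, the successor and each element, and $xy$ is the least $z$ with $xy\leq z$. Addition is defined by
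\[
x+y=z\iff (xz+1)(yz+1)=z^2(xy+1)+1 .
\]
Finally, $x\mapsto x+2$ carries the graphs of the operations of $\mathbb{N}$ to the relations $x+y=z+2$ and $xy+6=z+2x+2y$ on $\mathbb{M}$.
\end{proof}

\section{Components of bounded sets}\label{comp}

The formulas of this section are claimed to have their intended meaning for bounded sets only. They are built from the formula
\[
\Spl(K,A,B):=\exists G,H\,(G\cap H=\emptyset\ \wedge\ K\subseteq G\cup H\ \wedge\ K\cap A\subseteq G\ \wedge\ K\cap B\subseteq H),
\]
which says that $K$ splits between $A$ and $B$.

\subsection{Defining components}

Let $\Con(U)$ say that $U\neq\emptyset$ and that for all non-empty $A,B\subseteq U$ there is $K\subseteq U$ with $\neg\Spl(K,A,B)$. Let $\Cmp(D,U)$ say that $D$ is maximal among the subsets of $U$ that satisfy $\Con$.

\begin{lem}\label{cmp}
For bounded $U\in L$, $\Cmp(D,U)$ holds iff $D$ is a component of $U$.
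\end{lem}

\begin{proof}
Components of $U$ belong to $L$, so it is enough to show that a bounded non-empty $V\in L$ satisfies $\Con$ iff it is connected. If $V$ is connected, join $A$ to $B$ by a finite chain of overlapping balls with closures in $V$. The union $K$ of these closures is effectively closed, connected, and meets both $A$ and $B$. So $\Spl(K,A,B)$ fails.

Otherwise, let $A,B$ be distinct components of $V$. Any closed $K\subseteq V$ is compact, so it is covered by finitely many balls contained in $V$. Let $G$ be the union of those contained in $A$, and $H$ the union of the others. Then $G,H$ witness $\Spl(K,A,B)$.
\end{proof}

\subsection{Listing components}

Call $U\in L$ \emph{good} if it satisfies
\[
\Good(U):=\exists K\supseteq U\ \forall D,D'\,\bigl(\Cmp(D,U)\wedge\Cmp(D',U)\wedge D\neq D'\to\Spl(K,D,D')\bigr).
\]

\begin{lem}\label{list}
The components of a bounded good set $U$ can be listed without repetition in a finite or infinite computable sequence.
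\end{lem}

\begin{proof}
Let $K$ witness $\Good(U)$ and let $B\supseteq U$ be a ball. Rational points $p,q\in U$ lie in different components iff there are disjoint sets $G\ni p$ and $H\ni q$, both finite unions of balls, that cover $K\cap\Cl(B)$. This condition is necessary by goodness and compactness. It is sufficient because each component is a connected subset of $K\cap\Cl(B)$. It is c.e., since the covering means that $\Cl(B)\subseteq\overline{K}\cup G\cup H$.

Lying in the same component is also c.e., so we can decide which of the two cases holds. Now enumerate the rational points of $U$, and list the component of each point unless it has been listed already.
\end{proof}

\begin{lem}\label{exist}
Let $\{D_k\}_{k<\omega}$ be a computable sequence of pairwise disjoint non-empty elements of $L$ with bounded union, and let $d\geq1$. There is a computable family of pairwise disjoint balls $P_{k,i}\subseteq D_k$, for $k<\omega$ and $i<d$, whose union $P$ is good.
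\end{lem}

\begin{proof}
For each $k$, search for $d$ balls $P_{k,i}$ with pairwise disjoint closures inside $D_k$. These balls are the components of $P$. The set
\[
V:=\bigcup_k\Bigl(D_k\setminus\bigcup_{i<d}\Cl(P_{k,i})\Bigr)
\]
is effectively open and misses $P$. Put $K:=\overline{V}$. Given $P_{k,i}$, take a slightly larger concentric ball $G$ whose closure lies in $D_k$ and misses $\Cl(P_{k,j})$ for all $j\neq i$. The boundary of $G$ lies in $V$. Hence $G$ and $H:=\overline{\Cl(G)}$ split $K$ between $P_{k,i}$ and any other component of $P$.
\end{proof}

A \emph{grid} is a bounded good set $Z$ with infinitely many components, called its \emph{cells}. By Lemma~\ref{exist} with $d=1$, every ball contains a grid. By Lemma~\ref{list}, the cells of a grid have a computable listing $D_0,D_1,\dots$ without repetition. Two such listings differ by a computable permutation, so the choice will not matter. For $A\in L$ put
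\[
[A]:=\{k\mid D_k\cap A\neq\emptyset\}.
\]
The sets $[A]$ are exactly the c.e.\ sets. Equations such as $[A]\cap[B]=[C]$ are first order in $A,B,C,Z$, since we can quantify over cells. Let
\[
\Grid(Z):=\Good(Z)\wedge\exists A\,\forall B\,\exists D\,\bigl(\Cmp(D,Z)\wedge(D\cap A\neq\emptyset\leftrightarrow D\cap B\neq\emptyset)\bigr).
\]
For a bounded good $Z$, the second conjunct says that some c.e.\ set of components has a complement that is not c.e. This happens iff there are infinitely many components. Thus a bounded $Z$ satisfies $\Grid(Z)$ iff it is a grid.

A \emph{subgrid} of a grid $Z$ is the union of an infinite c.e.\ set of its cells. It is again a grid, with the same witness $K$. The subgrids of $Z$ are defined by
\[
\Sub(Z',Z):=Z'\subseteq Z\wedge\Grid(Z')\wedge\forall D\,(\Cmp(D,Z')\to\Cmp(D,Z)).
\]

\section{The theory of the lattice}\label{theory}

\subsection{An upper bound}

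\begin{prop}\label{upper}
$FO(L)\leq_m FO(\mathbb{N})$.
\end{prop}

\begin{proof}
We have $U\subseteq V$ iff $\Cl(B)\subseteq U$ implies $\Cl(B)\subseteq V$ for every ball $B$. So inclusion is arithmetical in the indices, and quantifiers over $L$ can be replaced by quantifiers over indices.
\end{proof}

\subsection{Coding numbers}

A \emph{mix} of a tuple $(C_l)_{l<c}$ of subsets of $\omega$ is a set of the form $\{k\mid k\in C_{s(k)}\}$, where $s:\omega\to\{0,\dots,c-1\}$ is computable. Each $C_l$ is a mix, and the empty tuple has no mixes.

\begin{lem}\label{mix}
For $a,b,c<\omega$, the inequality $ab\leq c$ is equivalent to the following condition. For all tuples $(A_i)_{i<a}$ and $(B_j)_{j<b}$ of c.e.\ sets there is a tuple $(C_l)_{l<c}$ of c.e.\ sets such that the intersection of any mix of $(A_i)$ with any mix of $(B_j)$ is a mix of $(C_l)$.
\end{lem}

\begin{proof}
If $ab\leq c$, include all the sets $A_i\cap B_j$ among the $C_l$.

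Let $ab>c$. For each pair $u=(i,j)$ with $i<a$ and $j<b$, coded as a number, put $E_u:=\{e\mid\varphi_e(e)=u\}$. These c.e.\ sets are pairwise disjoint. So $A_i:=\bigcup_jE_{(i,j)}$ and $B_j:=\bigcup_iE_{(i,j)}$ satisfy $A_i\cap B_j=E_{(i,j)}$. Suppose that each $E_u$ is a mix of one tuple $(C_l)_{l<c}$, by a function $s_u$. By the pigeonhole principle, we can compute from $k$ two distinct pairs $u(k),v(k)$ with $s_{u(k)}(k)=s_{v(k)}(k)$. Then
\[
k\in E_{u(k)}\iff k\in E_{v(k)}\qquad\text{for all }k.
\]
If $e$ is an index of the function $k\mapsto u(k)$, then $e\in E_{u(e)}$, and hence also $e\in E_{v(e)}$. This contradicts disjointness.
\end{proof}

Let $Z$ be a grid with cells $D_k$, and let $d<\omega$. We say that $P\in L$ has \emph{degree $d$ over $Z$} if each $P\cap D_k$ has exactly $d$ components and these can be arranged in a computable family $P_{k,i}$, $i<d$. In that case $P$ also has degree $d$ over every subgrid of $Z$.

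A \emph{section} of $P$ is an element of $L$ that selects one component of $P\cap D_k$ for each $k$. Formally,
\[
\Sec(S,P;Z):=\forall D\,(\Cmp(D,Z)\to\Cmp(S\cap D,P\cap D)).
\]
The condition of Lemma~\ref{mix} now becomes the formula
\begin{multline*}
\Mul(P,Q,R;Z):=\forall A,B\ \exists C\ \forall S,T\ \Bigl(\Sec(S,P;Z)\wedge\Sec(T,Q;Z)\\
\to\exists U\,\bigl(\Sec(U,R;Z)\wedge[S\cap A]\cap[T\cap B]=[U\cap C]\bigr)\Bigr).
\end{multline*}

\begin{lem}\label{mul}
If $P,Q,R$ have degrees $a,b,c$ over a grid $Z$, then $\Mul(P,Q,R;Z)$ holds iff $ab\leq c$.
\end{lem}

\begin{proof}
A section $S$ of $P$ satisfies $S\cap D_k=P_{k,s(k)}$ for a function $s:\omega\to\{0,\dots,a-1\}$. This function is computable, since $s(k)$ is the only $i$ with $S\cap P_{k,i}\neq\emptyset$. Conversely, each computable $s$ gives the section $\bigcup_kP_{k,s(k)}$.

Each $A\in L$ determines the c.e.\ sets $A_i:=\{k\mid A\cap P_{k,i}\neq\emptyset\}$, $i<a$. Every tuple of $a$ c.e.\ sets arises in this way, from $A:=\bigcup\{P_{k,i}\mid i<a,\ k\in A_i\}$. Since $[S\cap A]=\{k\mid k\in A_{s(k)}\}$, the sets $[S\cap A]$ for sections $S$ are exactly the mixes of $(A_i)$. The same holds for $Q$ and $R$, so Lemma~\ref{mix} applies.
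\end{proof}

In particular, if $P$ has degree $d$, then $\Mul(P,P,P;Z)$ fails iff $d\geq2$. The next lemma shows that this test also disposes of the good sets that code no number.

\begin{lem}\label{dich}
Let $Z$ be a grid and let $P\subseteq Z$ be good. There is a subgrid $Z'$ of $Z$ such that $P$ has a degree over $Z'$ or $\Mul(P,P,P;Z')$ holds.
\end{lem}

\begin{proof}
Each component of $P$ lies in one cell, which can be found effectively. So, by Lemma~\ref{list}, the components of $P\cap D_k$ can be enumerated without repetition, uniformly in $k$. Let $m_k\leq\omega$ be their number, and put $d:=\limsup_km_k$.

If $d$ is finite, then $\{k\mid m_k=d\}$ is infinite and differs finitely from the c.e.\ set $\{k\mid m_k\geq d\}$. The corresponding cells form a subgrid over which $P$ has degree $d$.

If $d$ is infinite, we can compute $k_0<k_1<\cdots$ and, for each $j$, distinct components $P_{j,0},\dots,P_{j,j+1}$ of $P\cap D_{k_j}$. Let $Z':=\bigcup_jD_{k_j}$, with its cells listed in this order. Take a uniform enumeration $\{W_e\}$ of all c.e.\ sets with $W_0=\emptyset$ and $W_1=\omega$, and put
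\[
C:=\bigcup\{P_{j,e}\mid e\leq j+1,\ j\in W_e\}.
\]
Given $e$, let $s(j):=e$ for $j\geq e$. For the finitely many $j<e$, let $s(j):=1$ if $j\in W_e$, and $s(j):=0$ otherwise. Then $U:=\bigcup_jP_{j,s(j)}$ is a section of $P$ over $Z'$, and $[U\cap C]=W_e$. Every set $[S\cap A]\cap[T\cap B]$ is c.e., so this one $C$ witnesses $\Mul(P,P,P;Z')$ for all $A,B$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Kudinov and Selivanov]\label{main}
$FO(\Sigma^0_1(\mathbb{R}^n))\equiv_mFO(\mathbb{N})$ for every $n\geq1$.
\end{thm}

\begin{proof}
By Proposition~\ref{upper} and Lemma~\ref{arith}, it remains to reduce $FO(\mathbb{M})$ to $FO(L)$. Assign a lattice variable $P_x$ to each number variable $x$. Translate each formula $\psi$ for $\mathbb{M}$ into a lattice formula $\psi^*(Z)$, with one additional free variable $Z$, as follows. The translation commutes with $\neg$ and $\wedge$, and
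\begin{align*}
(xy\leq z)^*(Z)&:=\Mul(P_x,P_y,P_z;Z),\\
(\exists x\,\psi)^*(Z)&:=\exists P_x\subseteq Z\,\Bigl(\Good(P_x)\wedge{}\\
&\qquad\quad\forall Z'\,\bigl(\Sub(Z',Z)\to\neg\Mul(P_x,P_x,P_x;Z')\wedge\psi^*(Z')\bigr)\Bigr).
\end{align*}

\emph{Claim.} Let $Z$ be a grid, and suppose that $P_y$ has degree $d_y\geq2$ over $Z$ for each free variable $y$ of $\psi$. Then $\psi^*(Z)$ holds in $L$ iff $\psi$ holds in $\mathbb{M}$ at the values $d_y$.

We argue by induction on $\psi$, for all grids at once. The atomic case is Lemma~\ref{mul}, and the connectives are immediate. For the quantifier step, recall that the $P_y$ keep their degrees over subgrids.

Suppose that $d\geq2$ witnesses $\exists x\,\psi$. Lemma~\ref{exist} provides a good $P_x\subseteq Z$ of degree $d$ over $Z$. For any subgrid $Z'$, the formula $\Mul(P_x,P_x,P_x;Z')$ fails because $d^2>d$, and $\psi^*(Z')$ holds by induction.

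Conversely, suppose that $P_x$ witnesses $(\exists x\,\psi)^*(Z)$, and take $Z'$ from Lemma~\ref{dich}. Since $\Mul(P_x,P_x,P_x;Z')$ fails, $P_x$ has a degree $d$ over $Z'$, and $d\geq2$ by Lemma~\ref{mul}. Since $\psi^*(Z')$ holds, $d$ witnesses $\exists x\,\psi$ by induction. This proves the claim.

Now map each sentence $\psi$ to the sentence
\[
\widehat\psi:=\exists W\neq\emptyset\ \forall Z\subseteq W\,\bigl(\Grid(Z)\to\psi^*(Z)\bigr).
\]
If $\psi$ is true in $\mathbb{M}$, let $W$ be a ball. Every $Z\subseteq W$ that satisfies $\Grid(Z)$ is bounded, so it is a grid, and $\psi^*(Z)$ holds by the claim. If $\psi$ is false, then every non-empty $W$ contains a ball and hence a grid $Z$, and $\psi^*(Z)$ fails by the claim. Thus $\mathbb{M}\models\psi$ iff $L\models\widehat\psi$.
\end{proof}

\section{Conclusion}\label{concl}

The sentence $\widehat\psi$ does not depend on $n$. It is not obtained by defining a single copy of $\mathbb{N}$ in the lattice, and it does not require finiteness or boundedness to be definable. Those definability results of \cite{ks17} are of independent interest, but Theorem~\ref{main} does not depend on them.

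A reader willing to quote the result $FO(\mathcal{E})\equiv_mFO(\mathbb{N})$ of \cite{hn98} can obtain the lower bound from Section~\ref{comp} alone. The effectively open unions of cells of a grid form a definable copy of $\mathcal{E}$, so the last paragraph of the proof above reduces $FO(\mathcal{E})$ to $FO(L)$. Lemmas~\ref{mix}--\ref{dich} replace that theorem by exploiting something that $\mathcal{E}$ does not come with, namely the grouping of components into cells.

Our argument uses local compactness and local connectedness. It therefore does not apply as it stands to the Baire space or to $\mathbb{R}^\omega$, about which \cite{ks17} asks. It would be interesting to know whether some substitute for grids is definable in these spaces.

\end{document}
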